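\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[authoryear,round]{natbib}
\usepackage[a4paper,margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\x}{\mathcal{X}}
\newcommand{\m}{\mathtt{m}}
\newcommand{\tv}{d_{\mathrm{TV}}}

\title{Masked discrete diffusion with subpolynomially many model calls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A masked diffusion model returns, in one call, the conditional law of every masked token. Tau-leaping saves calls by filling many tokens independently. When dependence is spread along a sequence of length $N$, its factorization error after $K$ steps is of order $N/K$, and tuning the schedule only changes the constant.

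We show that the same model supports samplers of arbitrarily high order. For every $p$, we construct a corrected tau-leaping sampler that regenerates a random block of $N/K$ tokens with $K+O(1)$ calls and total variation error $O(N/K^p)$. It requires conditionals bounded away from zero and summable interactions. It uses no information about the interaction graph, which may be dense.

Consequently, if such a target is also spectrally independent, it can be sampled to total variation $\varepsilon$ with $O((N/\varepsilon)^\gamma)$ model calls in total, for every $\gamma>0$. On the same class, every planner that irrevocably fills tokens from the model's conditionals needs $\Omega(N^{1/3})$ calls, even if it is adaptive and knows the target. Examples include Gibbs measures in the Dobrushin regime and hidden Markov models.
\end{abstract}

\section{Introduction}

Masked diffusion models \citep{austin,shi,sahoo} generate a string $x=(x^1,\dots,x^N)$ from a target law $\pi$ by replacing masks with tokens. Given the tokens on a set $M$ of coordinates, an ideally trained network outputs
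\[
\pi_i(\cdot\mid x^M)\qquad\text{for every } i\notin M .
\]
We refer to one such evaluation as a \emph{model call}. Revealing one token per call gives an exact sample in $N$ calls. The appeal of these models is the prospect of using far fewer.

The usual shortcut is tau-leaping \citep{campbell}, which reveals many tokens per call as if they were conditionally independent. \citet{secchi} give an exact formula for the resulting factorization error. They show that when the dependence density of $\pi$ has a positive limit, this error is of order $N/K$ for every smooth $K$-step schedule. Thus, in the regime that includes ordinary Markov chains, the analysis certifies a whole sequence only when $K$ is of order $N$.

This paper asks how many calls such targets need when one may change the sampler, and not only its schedule. For a broad class of weakly dependent targets, the answer is fewer than any power of $N$.

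\paragraph{Contribution}
Our main tool is a version of tau-leaping of arbitrary order (Theorem~\ref{thm:block}). Before the $K$ unmasking steps, the sampler makes a constant number of calls on temporary strings. Each coordinate uses the answers it receives to shift its sampling probabilities by $O(1/K)$. On a random block of density $1/K$, these shifts reduce the total variation error to $O(N/K^p)$, for any prescribed $p$. No mixing condition is needed for this step.

Using the corrected sampler for block Gibbs updates, we obtain the main result (Theorem~\ref{thm:main}). For a spectrally independent target with conditionals bounded below and summable interactions,
\[
O\bigl((N/\varepsilon)^{\gamma}\bigr)\ \text{ model calls suffice for total variation error }\varepsilon,\quad\text{for every }\gamma>0 .
\]
This counts all calls, not rounds of parallel calls. The sampler does not know which coordinates interact, and never learns it. The target may have order $N^2$ or more parameters, whereas the sampler reads only $N^{1+o(1)}$ numbers. The guarantee tolerates small errors in the model (Proposition~\ref{prop:learned}).

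No choice of unmasking order achieves this. On the same class, every planner has total variation error at least $1-O(K^3/N)$ after $K$ steps (Proposition~\ref{prop:planner}). The gap between optimizing the order and correcting the sampler is therefore superpolynomial.

The construction rests on two facts. First, on a bounded number of coordinates, every term in the error of tau-leaping is a connected product of interactions. The coordinates can estimate such a product by signalling to each other through the model, and then cancel it. Second, a sampler that is accurate on all small systems, and in which each coordinate acts only on its own answers, remains accurate on a large sparse block.

\paragraph{Related work}
Bounds on the factorization error in terms of total correlation, dual total correlation or the information profile are given by \citet{li,ccl,lavenant,dmitriev,wainwright}. They yield few steps when the overall dependence is small, but not when it grows linearly with $N$. If the geometry is known, one can instead reveal well-separated tokens together, as \citet{luxembourg} and \citet{bansal} do for Markov chains.

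Closest to our setting are samplers that spend extra calls to reduce the error. \citet{kawata} use counterfactual probes to find safe batches for targets with a hidden forest structure, and obtain $\widetilde O(N^C\varepsilon^{-a})$ total calls for some $C\in(0,1)$. They allow a growing vocabulary, which we do not. We also probe with hypothetical tokens, but we use the answers to cancel errors, since a dense graph need not have safe batches. \citet{sirs} correct parallel blocks by rejection sampling with a Bernoulli factory, and \citet{ren} construct second-order solvers. We know of no earlier sampler of arbitrary order, and of no subpolynomial bound covering unknown dense graphs. Some structure is needed: for general targets and approximate models, \citet{chenwang} prove that $\Omega(N/\log N)$ calls can be necessary.

Work on parallel sampling \citep{agr,lee} counts rounds and allows polynomially many queries in each. Our question is instead the discrete counterpart of the subpolynomial query bound of \citet{openai} for log-concave sampling, which motivated it. We do not use that result, whose oracle accepts real-valued inputs.

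The proof uses two published theorems: the convergence of the cluster expansion \citep{kp,ueltschi}, and block factorization of entropy under spectral independence \citep{clv}. The observation that random blocks break into small components is also used by \citet{clv}. Lemma~\ref{lem:cluster} is a standard estimate in the style of \citet{israel}. The principle that small connected subsystems determine the low-order terms of a log-partition function is familiar from \citet{patel}.

\paragraph{Organization}
Section~\ref{sec:setting} states the assumptions and introduces local protocols. Section~\ref{sec:corrected} constructs the corrected sampler. Section~\ref{sec:main} contains the subpolynomial bound and the lower bound for planners. Section~\ref{sec:examples} gives examples. All proofs are in the appendices.

\paragraph{Notation.}
The vocabulary $\x$ has fixed size $L\ge2$, the mask is $\m$, and $\x^*=\x\cup\{\m\}$. We write $x^S$ for the restriction of a string to $S$, $P_S$ for a marginal of $P$, and $\|\cdot\|$ for the supremum norm. Constants $C$ may change from line to line. They never depend on $N$, $K$, $\varepsilon$ or the individual target.

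\section{Model calls and local protocols}\label{sec:setting}

Let $P$ be a positive law on $\x^B$. A model call for $P$ takes a string $y\in(\x^*)^B$. To each masked coordinate $i$ it returns the \emph{answer} $P_i(\cdot\mid y)$, the conditional law of $X^i$ given the unmasked entries of $y$. A call for $P=\pi_B(\cdot\mid x^M)$ costs one call for $\pi$: write $x^M$ on $M$ and mask everything outside $B\cup M$.

\subsection{Assumptions on the target}

We say that $P$ is \emph{$b$-bounded} if $P_i(a\mid x^{B\setminus\{i\}})\ge b$ for all $i,a,x$. By averaging, all answers then have entries in $[b,1]$. Marginals, conditionals and products of $b$-bounded laws are $b$-bounded. Throughout, $b\in(0,1/L]$ is fixed.

\begin{definition}[Interaction strength]
For $S\subseteq B$, let
\[
J_S(P):=\max_{x,y\in\x^B}\Bigl|\sum_{T\subseteq S}(-1)^{|S\setminus T|}\log P(y^T,x^{B\setminus T})\Bigr| .
\]
\end{definition}

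This is the size of a discrete mixed derivative of the log-density.

\begin{assumption}[Summable interactions up to order $r$]\label{ass:smooth}
The target $\pi$ is $2b$-bounded, and the numbers $J_S=J_S(\pi)$ satisfy
\begin{equation}\label{eq:summable}
\max_{i\in[N]}\ \sum_{S\ni i,\ 2\le|S|\le r}J_S\le A .
\end{equation}
\end{assumption}

The constant $A$ need not be small, and the factor $2$ only leaves room for perturbations. For an Ising model, \eqref{eq:summable} says that the absolute row sums of the coupling matrix are bounded.

\begin{assumption}[Spectral independence; \citealp{alo,clv}]\label{ass:si}
For every $M$ and $x^M$, consider the matrix indexed by pairs $(i,a)$ with $i\notin M$ and $a\in\x$. Its $((i,a),(j,a'))$ entry is $\pi_j(a'\mid x^M,x^i=a)-\pi_j(a'\mid x^M)$ if $i\ne j$, and $0$ if $i=j$. The largest eigenvalue of this matrix is at most $\eta$.
\end{assumption}

\subsection{Local protocols}

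A \emph{local protocol} proceeds in rounds. In each round, every coordinate makes private random choices, with probabilities that depend only on its own earlier choices and answers. It then submits a symbol of $\x^*$ determined by its choices, and one call is made on the submitted string. All coordinates follow the same rule, and the rule does not depend on $B$.

The output law $Q(P)$ of a local protocol commutes with relabelling the coordinates. Moreover,
\begin{equation}\label{eq:tensor}
Q(P'\otimes P'')=Q(P')\otimes Q(P''),
\end{equation}
because the answers in one factor do not depend on the symbols submitted in the other. For the same reason, the full transcripts of the two groups are independent.

Tau-leaping with the linear schedule is a local protocol: each coordinate draws a uniform time in $[K]$ and is filled at that time.

\section{Corrected tau-leaping}\label{sec:corrected}

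Put $h=1/K$. On two coordinates, tau-leaping has output law
\[
P+h\,(P_1\otimes P_2-P).
\]
The error arises when both coordinates draw the same time. We do not try to prevent this event, but compensate for it on average. The error is proportional to the interaction between the two coordinates, and so is the signal that one can send to the other through the model. We now extend this observation to any fixed number of coordinates.

\subsection{Estimating connected products of interactions}

Let $P$ be a law on $\x^s$. For $e=(S,x^S)$ with $\varnothing\ne S\subseteq[s]$, define
\[
\kappa_e(P):=\sum_{T\subseteq S}(-1)^{|S\setminus T|}\log P_T(x^T),\qquad f_e^\pm:=\exp(\pm\kappa_e)-1,
\]
where $P_\varnothing=1$. We call $S$ the support of $f_e^\pm$. Let $\mathcal A_s$ be the real algebra of functions of $P$ generated by $1$ and the $f_e^\pm$. By M\"obius inversion, it contains every entry of every answer, together with its reciprocal.

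A \emph{monomial} is a finite product of factors $f_e^\pm$. It is \emph{connected} if their supports form a connected hypergraph, and \emph{spanning} if in addition they cover $[s]$.

\begin{lemma}\label{lem:spanning}
Let $s\ge2$. Suppose $F\in\mathcal A_s$ vanishes at every $b$-bounded law that is a product over a nontrivial bipartition of $[s]$. Then, on $b$-bounded laws, $F$ is a linear combination of spanning monomials.
\end{lemma}

\begin{definition}[Probe]
A \emph{probe of size $s$} is a local protocol with a fixed number of rounds in which each coordinate is first given a role in $\{0,1,\dots,s\}$ and finally computes a number $\zeta$. We require the following.
\begin{itemize}
\item A coordinate with role $0$ always submits $\m$ and has $\zeta=0$.
\item All private choices are coin flips. Given a coordinate's role and flips, its coin biases and $\zeta$ are Laurent polynomials in the entries of its answers.
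\item The biases lie in $[1/4,3/4]$ whenever those entries lie in $[b,1]$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:probe}
Let $s\ge2$, let $G$ be a spanning monomial and let $i\in[s]$. There is a probe of size $s$, in which only role $i$ can have $\zeta\ne0$, such that for every $b$-bounded $P$:
\begin{enumerate}
\item[(a)] if the coordinates are $1,\dots,s$ and coordinate $j$ has role $j$, then $\E\zeta_i=G(P)$;
\item[(b)] if one of the roles $1,\dots,s$ is held by no coordinate, then $\E\zeta_v=0$ for every coordinate $v$.
\end{enumerate}
\end{lemma}

\subsection{The sampler and its order}

A \emph{correction} is a tuple $(m,s,i,u,u',G,w)$. Here $m\ge1$ and $s\ge2$ are integers, the strings $u,u'\in\x^s$ differ exactly in position $i$, $G$ is a spanning monomial on $[s]$, and $w\in\mathbb R$. We write $e_a$ for the unit vector of the token $a$.

\begin{algorithm}[H]
\caption{Corrected tau-leaping, as run by each coordinate $v$}\label{alg}
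\begin{algorithmic}[1]
\Require number of steps $K=1/h$, finite list of corrections
\State Draw a seed $\sigma_v$, equal to each $a\in\x$ with probability $b/2$, and to $\circ$ otherwise
\State $\xi_v\gets0\in\mathbb R^{\x}$
\For{each correction $(m,s,i,u,u',G,w)$}
  \State Draw a uniform role $j\in[s]$; if $j\ne i$ and $\sigma_v\ne u^j$, take role $0$ instead
  \State Run the probe of Lemma~\ref{lem:probe} for $(G,i)$, obtaining $\zeta_v$
  \State $\xi_v\gets\xi_v+h^m w\,\zeta_v\,(e_{u^i}-e_{u'^i})$
\EndFor
\State Draw a uniform time $t_v\in[K]$
\For{$k=1$ to $K$}
  \State Submit $x^v$ if $t_v<k$, and $\m$ otherwise
  \If{$t_v=k$}
    \State Let $\alpha$ be the answer received
    \State If $\sigma_v\ne\circ$, set $x^v\gets\sigma_v$; otherwise draw $x^v\sim(\alpha-b/2+\xi_v)/(1-Lb/2)$
  \EndIf
\EndFor
\State \Return $x^v$
\end{algorithmic}
\end{algorithm}

For a fixed list, there is $K_0$ such that $\|\xi_v\|\le b/4$ whenever $K\ge K_0$ and the answers have entries in $[b,1]$. The entries of $\xi_v$ sum to zero, so the final draw is then from a probability vector. We always assume $K\ge K_0$, and denote the output law by $Q_K(P)$. The algorithm makes $K+O(1)$ calls. With an empty list it is ordinary tau-leaping.

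The first result says that all order conditions on small systems can be met simultaneously.

\begin{proposition}[Small systems]\label{prop:small}
For all $s_0,m_0\ge1$, there is a list of corrections, depending only on $L,b,s_0,m_0$, such that every $b$-bounded $P$ on at most $s_0$ coordinates satisfies
\[
\|\log(Q_K(P)/P)\|\le CK^{-m_0}.
\]
\end{proposition}

On a large system, many coordinates share each role and their signals are superposed, so the probes no longer estimate individual monomials. Nevertheless, the accuracy carries over.

\begin{proposition}[Weakly coupled cells]\label{prop:cells}
Let $B$, with $|B|\le N$, be partitioned into cells of at most $c$ coordinates, and let $P^0$ be a product over the cells. Let $\Phi_S$ be functions of $x^S$, for $1\le|S|\le d$, with $\max_i\sum_{S\ni i}\|\Phi_S\|\le\delta$. For a set $Z$ of cells, define
\[
P^Z\propto P^0\exp\Bigl(\sum_{S\subseteq\bigcup Z}\Phi_S\Bigr),
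\]
and let $P$ be this law when $Z$ contains all cells. Assume that every $P^Z$ is $b$-bounded. Use the list of Proposition~\ref{prop:small} with $s_0=ck$. Then, for $0<\delta\le\delta_0$,
\[
\|\log(Q_K(P)/P)\|\le C\bigl(N^{k+1}K^{-m_0}+N\delta^{k/(2d)}\bigr),
\]
where $\delta_0>0$ and $C$ depend only on $L,b,c,d,k,m_0$.
\end{proposition}

Under \eqref{eq:summable}, a sparse random block has this structure with high probability, up to a negligible remainder. This gives samplers of every order.

\begin{theorem}[Arbitrary order]\label{thm:block}
For every integer $p\ge1$, there is a list of corrections, depending only on $L,b,p$, with the following property. Let $(J_S)$ be nonnegative numbers satisfying \eqref{eq:summable} with $r=2p$. Let $B\subseteq[N]$ be random, with $\PP(S\subseteq B)\le(2/K)^{|S|}$ for all $S$. Then
\[
\E\Bigl[\sup_P\ \tv\bigl(Q_K(P),P\bigr)\Bigr]\le \frac{CN}{K^p},\qquad C=C(L,b,p,A).
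\]
The supremum is over all $2b$-bounded laws on $\x^B$ with $J_S(P)\le J_S$ for $2\le|S|\le2p$.
\end{theorem}

\section{Subpolynomial sampling}\label{sec:main}

The full sampler starts from an arbitrary string and repeats the following update. It chooses a uniform block $B$ of $\lceil N/K\rceil$ coordinates, masks it, and regenerates it by Algorithm~\ref{alg} with $P=\pi_B(\cdot\mid x^{[N]\setminus B})$.

\begin{theorem}[Subpolynomially many calls]\label{thm:main}
For all $L,b,\eta$ and $\gamma>0$ there is an integer $r$ such that the following holds for every $A$. For all $N$ and $\varepsilon\in(0,1)$, there is a sampler that makes at most
\[
C\,(N/\varepsilon)^\gamma,\qquad C=C(L,b,\eta,\gamma,A),
\]
model calls and whose output is within total variation $\varepsilon$ of $\pi$, for every $\pi$ satisfying Assumptions~\ref{ass:smooth} and~\ref{ass:si}. The sampler depends on $\pi$ only through its model calls.
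\end{theorem}

Outside the model, the sampler performs $O(N)$ arithmetic operations per call. For a family of targets that satisfies Assumption~\ref{ass:smooth} for every $r$, the number of calls is $N^{o(1)}$ at any inverse-polynomial accuracy.

If the interactions remain summable after marginalization, one pass over the sequence is enough.

\begin{corollary}[Single pass]\label{cor:single}
Let $\pi$ be $2b$-bounded, and suppose that $J_S^*:=\max_{M\supseteq S}J_S(\pi_M)$ satisfies \eqref{eq:summable} with $r=2p$. Assign the coordinates independently and uniformly to $K$ blocks, and generate the blocks in turn by Algorithm~\ref{alg}. This uses $K(K+C)$ calls and has total variation error at most $CN/K^{p-1}$.
\end{corollary}

The results do not depend on the model being exact.

\begin{proposition}[Learned predictors]\label{prop:learned}
Suppose that every answer is replaced by a probability vector whose entries differ from the true ones by at most $\varepsilon_{\rm mod}\le b$. Then the sampler of Theorem~\ref{thm:main} has total variation error at most
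$\varepsilon+C\varepsilon_{\rm mod}\sqrt N\,(N/\varepsilon)^{\gamma/2}$.
\end{proposition}

\begin{remark}[Scope]
The list of corrections grows very quickly with $p$, $L$ and $1/b$, so these results concern asymptotic complexity and do not provide a practical decoder. Assumption~\ref{ass:smooth} excludes hard constraints, and also couplings that are only square-summable, as in the Sherrington--Kirkpatrick model. Proposition~\ref{prop:learned} uses a uniform error bound because the probes are not distributed like training inputs.
\end{remark}

\subsection{The cost of irrevocable unmasking}

A \emph{$K$-step planner} starts from the fully masked string. At each step, it selects a set of masked coordinates and then fills them independently from their current conditionals under $\pi$. The selection may be randomized and may depend on $\pi$ and on the whole history. Tokens are never changed, and no mask remains after step $K$. This covers every tau-leaping schedule, dilated orders, and selection by the entropy of the conditionals.

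\begin{proposition}[Lower bound for planners]\label{prop:planner}
For all $N$ and $K$, there is a binary target satisfying Assumption~\ref{ass:smooth} for every $r$, with $b=1/6$ and $A=4r$, and Assumption~\ref{ass:si} with $\eta=1$, for which the output law $Q$ of every $K$-step planner satisfies
\[
\tv(Q,\pi)\ge1-CK^3/N .
\]
Here $C$ is an absolute constant.
\end{proposition}

Thus planners need $\Omega(N^{1/3})$ calls on a class for which Theorem~\ref{thm:main} needs $N^{o(1)}$. The bound concerns the output law itself, and not only its factorization error.

\section{Examples}\label{sec:examples}

We begin with Gibbs measures, for which Assumption~\ref{ass:smooth} can be read off the potential.

\begin{proposition}[Gibbs measures]\label{prop:gibbs}
Let $\pi\propto\exp(\sum_{E\subseteq[N]}\Phi_E(x^E))$, with $\max_i\sum_{E\ni i}|E|^{r-1}\|\Phi_E\|\le w$. Then Assumption~\ref{ass:smooth} holds with $2b=e^{-2w}/L$ and $A=r2^rw$.
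\end{proposition}

Theorem~\ref{thm:main} therefore applies to every spectrally independent Gibbs measure with interactions of bounded order and bounded total strength per coordinate. There is no restriction on the degree. Known sufficient conditions for spectral independence include:
\begin{itemize}
\item Dobrushin's uniqueness condition \citep{blanca,liu};
\item for Ising models $\exp(\frac12x^\top Jx+\theta^\top x)$, the condition $\lambda_{\max}(J)-\lambda_{\min}(J)\le1-\delta$ \citep{ekz};
\item for Ising models on graphs of bounded degree, the interior of the tree uniqueness region \citep{clv}.
\end{itemize}

The next example has interactions of all orders.

\begin{proposition}[Hidden Markov models]\label{prop:hmm}
Let $\pi$ be the law of the observations of a possibly inhomogeneous hidden Markov model with finitely many states. Suppose that all emission probabilities are at least $2b$. Suppose also that the transition matrices satisfy $\epsilon\nu_t(z')\le T_t(z,z')\le\nu_t(z')/\epsilon$ for some $\epsilon\in(0,1)$ and positive vectors $\nu_t$. Then $\pi$ satisfies the hypotheses of Theorem~\ref{thm:main} and Corollary~\ref{cor:single} for every $r$, with constants independent of $N$ and of the number of states.
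\end{proposition}

Since our samplers treat all coordinates alike, the conclusion also holds when the positions have been shuffled by an unknown permutation.

\begin{thebibliography}{99}\small
\bibitem[Anari et al.(2020)]{alo} N. Anari, K. Liu and S. Oveis Gharan. Spectral independence in high-dimensional expanders and applications to the hardcore model. FOCS, 2020.
\bibitem[Anari et al.(2024)]{agr} N. Anari, R. Gao and A. Rubinstein. Parallel sampling via counting. STOC, 2024.
\bibitem[Austin et al.(2021)]{austin} J. Austin et al. Structured denoising diffusion models in discrete state-spaces. NeurIPS, 2021.
\bibitem[Bansal et al.(2026)]{bansal} V. Bansal, C. Cho, S. Kumar, S. Sanghavi and P. Sarkar. Walk fast but be careful: understanding parallel sampling in masked diffusion. arXiv:2606.22976.
\bibitem[Birkhoff(1957)]{birkhoff} G. Birkhoff. Extensions of Jentzsch's theorem. Trans. Amer. Math. Soc. 85, 1957.
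\bibitem[Blanca et al.(2022)]{blanca} A. Blanca, P. Caputo, Z. Chen, D. Parisi, D. \v Stefankovi\v c and E. Vigoda. On mixing of Markov chains: coupling, spectral independence, and entropy factorization. Electron. J. Probab. 27, 2022.
\bibitem[Campbell et al.(2022)]{campbell} A. Campbell et al. A continuous time framework for discrete denoising models. NeurIPS, 2022.
\bibitem[Chen et al.(2021)]{clv} Z. Chen, K. Liu and E. Vigoda. Optimal mixing of Glauber dynamics: entropy factorization via high-dimensional expansion. STOC, 2021. arXiv:2011.02075.
\bibitem[Chen et al.(2025)]{ccl} S. Chen, K. Cong and J. Li. Optimal inference schedules for masked diffusion models. Preprint, 2025.
\bibitem[Chen and Wang(2026)]{chenwang} S. Chen and L. Wang. Parallelism, critical windows, and separations among diffusion language models. arXiv:2609.20539.
\bibitem[Dmitriev et al.(2026)]{dmitriev} D. Dmitriev, Z. Huang and Y. Wei. Efficient sampling with discrete diffusion models: sharp and adaptive guarantees. arXiv:2602.15008.
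\bibitem[Eldan et al.(2022)]{ekz} R. Eldan, F. Koehler and O. Zeitouni. A spectral condition for spectral gap: fast mixing in high-temperature Ising models. Probab. Theory Related Fields 182, 2022.
\bibitem[Israel(1981)]{israel} R. B. Israel. Banach algebras and Kadanoff transformations. In Random Fields (Esztergom, 1979), 1981.
\bibitem[Kawata et al.(2026)]{kawata} R. Kawata, S. Hayakawa and T. Suzuki. Counterfactual probing for parallel unmasking with hidden forest structure. arXiv:2609.37841.
\bibitem[Koteck\'y and Preiss(1986)]{kp} R. Koteck\'y and D. Preiss. Cluster expansion for abstract polymer models. Comm. Math. Phys. 103, 1986.
\bibitem[Lavenant and Zanella(2025)]{lavenant} H. Lavenant and G. Zanella. Error bounds and optimal schedules for masked diffusions with factorized approximations. Preprint, 2025.
\bibitem[Lee(2024)]{lee} H. Lee. Parallelising Glauber dynamics. RANDOM, 2024.
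\bibitem[Li and Cai(2025)]{li} G. Li and C. Cai. Breaking AR's sampling bottleneck: provable acceleration via diffusion language models. NeurIPS, 2025.
\bibitem[Liu(2021)]{liu} K. Liu. From coupling to spectral independence and blackbox comparison with the down-up walk. RANDOM, 2021.
\bibitem[Luxembourg et al.(2025)]{luxembourg} O. Luxembourg, H. Permuter and E. Nachmani. Plan for speed: dilated scheduling for masked diffusion language models. Preprint, 2025.
\bibitem[OpenAI(2026)]{openai} OpenAI. Subpolynomial query complexity for well-conditioned log-concave sampling. Preprint, github.com/openai/math, 2026.
\bibitem[Patel and Regts(2017)]{patel} V. Patel and G. Regts. Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials. SIAM J. Comput. 46, 2017.
\bibitem[Ren et al.(2025)]{ren} Y. Ren et al. Fast solvers for discrete diffusion models: theory and applications of high-order algorithms. NeurIPS, 2025.
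\bibitem[Sahoo et al.(2024)]{sahoo} S. Sahoo et al. Simple and effective masked diffusion language models. NeurIPS, 2024.
\bibitem[Secchi and Zanella(2026)]{secchi} C. Secchi and G. Zanella. Schedule optimization for tau-leaping in masked discrete diffusion. arXiv:2609.21960.
\bibitem[Shi et al.(2024)]{shi} J. Shi et al. Simplified and generalized masked diffusion for discrete data. NeurIPS, 2024.
\bibitem[Ueltschi(2004)]{ueltschi} D. Ueltschi. Cluster expansions and correlation functions. Moscow Math. J. 4, 511--522, 2004.
\bibitem[Wainwright(2026)]{wainwright} M. J. Wainwright. The data geometry of masking diffusion: certified-optimal schedules via unmasking growth complexity. arXiv:2608.13520.
\bibitem[Zhang et al.(2026)]{sirs} S. Zhang, X. Li, Q. Di and Q. Gu. Query-efficient rejection sampling for parallel masked diffusion. arXiv:2610.22238.
\end{thebibliography}

\appendix

\section{Proofs of Section~\ref{sec:corrected}}

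\subsection{Construction of the corrections}

\begin{proof}[Proof of Lemma~\ref{lem:spanning}]
For a partition $\mathcal P$ of $[s]$, let $P^{\mathcal P}$ be the product of the marginals of $P$ on its parts. It is $b$-bounded if $P$ is. If the support of $e$ lies in one part, then $\kappa_e(P^{\mathcal P})=\kappa_e(P)$. Otherwise the alternating sum cancels and $\kappa_e(P^{\mathcal P})=0$.

Write $F$ as a linear combination of monomials. Each monomial defines a partition of $[s]$ into the connected components of its supports, with uncovered points as singletons. Let $F_{\mathcal Q}$ collect the terms whose partition is $\mathcal Q$. Then
\[
F(P^{\mathcal P})=\sum_{\mathcal Q\text{ refines }\mathcal P}F_{\mathcal Q}(P).
\]
The left side is zero whenever $\mathcal P\ne\{[s]\}$. By induction from finer to coarser partitions, $F_{\mathcal P}(P)=0$ for all such $\mathcal P$. Only the spanning monomials remain.
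\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:probe}]
Call a function of $P$ \emph{estimable at $i$} if it equals $\E\zeta_i$ in the situation of (a), for some probe in which only role $i$ has a nonzero statistic. Constants are estimable. So are linear combinations and products of functions estimable at $i$: run the probes one after another with fresh coins, and combine the statistics.

\emph{Step 1: one transmission.} Let $e=(S,x^S)$, $i\in S$ and $S'=S\setminus\{i\}$. Suppose $G_j$ is estimable at $j$ for each $j\in S'$. We claim that $f_e^\pm\prod_{j\in S'}G_j$ is estimable at $i$.

Run the probes for the $G_j$ independently. Their statistics are bounded when the answers have entries in $[b,1]$, so we can fix $\rho>0$ with $\rho|\zeta|\le1/4$ for all of them. Each coordinate with role $j\in S'$ turns \emph{on} with probability $1/2+\rho\zeta$, using its statistic from the probe for $G_j$.

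Next, make one call for each $T\subseteq S'$. In this call, a coordinate that is on and has role $j\in T$ submits $x^j$, and all others submit $\m$. A coordinate with role $i$ receives answers $\alpha_T$ and computes
\[
\prod_{T\subseteq S'}\alpha_T(x^i)^{\pm(-1)^{|S'\setminus T|}}-1 .
\]
Consider the situation of (a). If all of $S'$ is on, this statistic equals $f_e^\pm(P)$, because
\[
\kappa_e=\sum_{T\subseteq S'}(-1)^{|S'\setminus T|}\log P_i(x^i\mid x^T).
\]
If some $j\in S'$ is off, the factors for $T$ and $T\cup\{j\}$ cancel and the statistic is $0$. By independence of the runs, its mean is $f_e^\pm\prod_{j\in S'}(1/2+\rho G_j)$. The same construction works with any subset of the $G_j$ replaced by $0$. An alternating sum over these subsets gives $\rho^{|S'|}f_e^\pm\prod_jG_j$, which proves the claim.

\emph{Step 2: connected monomials.} We show, by induction on the number of factors, that a connected monomial is estimable at every point $i$ of its supports. Remove one factor $f_e^\pm$ whose support $S$ contains $i$. The remaining factors split into connected components, each of which meets $S$. Attach each component to one of its points in $S$, and let $G_j$ be the product of those attached to $j$. By induction, $G_j$ is estimable at $j$. Apply Step 1 and multiply by $G_i$.

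\emph{Step 3: missing roles.} Take the probe for $G$ from Step 2. For each $U\subseteq[s]$ containing $i$, run it independently, with roles outside $U$ replaced by $0$. Denote the statistic by $\zeta^U$, and set $\zeta=\sum_{U\ni i}(-1)^{s-|U|}\zeta^U$.

If role $i$ is absent, all statistics vanish. If a role $j\ne i$ is absent, the runs for $U\setminus\{j\}$ and $U\cup\{j\}$ have the same law, so their means cancel. This proves (b).

In the situation of (a), let $U\ne[s]$. The coordinates of $U$ receive the answers of $P_U$, exactly as in a run with all roles present on $P_U\otimes P_{[s]\setminus U}$. Hence $\E\zeta^U_i=G(P_U\otimes P_{[s]\setminus U})$, which is zero because some factor of $G$ meets both $U$ and its complement. Only $U=[s]$ contributes, and it gives $G(P)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
\emph{Step 1: expansion in $h$.} Fix a list of corrections and consider $n$ coordinates. The output depends on the times $t_v$ only through the ordered partition into nonempty groups that they induce. A given ordered partition with $k$ groups has probability
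\[
\binom Kk K^{-n}=\frac{h^{n-k}}{k!}\prod_{j=0}^{k-1}(1-jh).
\]
All other choice probabilities are polynomials in $h$ and Laurent polynomials in the answers. Therefore
\[
Q_K(P)=\sum_{l\ge0}h^lq_l(P)
\]
is a finite sum, and each entry of $q_l$ belongs to $\mathcal A_n$.

At $h=0$, the shifts $\xi_v$ vanish and only orderings into singletons have nonzero weight. Averaging over its seed, each coordinate is then drawn from its exact conditional, so $q_0(P)=P$. Identities valid for all $K\ge K_0$ hold coefficientwise. In particular, $q_l(P)$ has total mass zero for $l\ge1$ and commutes with relabelling, and \eqref{eq:tensor} holds as an identity of polynomials.

On one coordinate, $Q_K(P)=P$ for every list. Indeed, the output law is affine in $\xi_v$, and $\E[\xi_v\mid\sigma_v]=0$ by Lemma~\ref{lem:probe}(b).

\emph{Step 2: the induction.} Order the pairs $(m,s)$ with $1\le m\le m_0$ and $2\le s\le s_0$ lexicographically, and start from the empty list. Suppose that, for all pairs $(m',s')$ preceding $(m,s)$, the coefficient $q_{m'}$ vanishes on $b$-bounded laws on $s'$ coordinates.

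Let $P=P'\otimes P''$ be a nontrivial $b$-bounded product on $s$ coordinates. Both factors have fewer than $s$ coordinates, so \eqref{eq:tensor} gives $Q_K(P)=P+O(h^{m+1})$ and hence $q_m(P)=0$. By Lemma~\ref{lem:spanning}, each entry of $q_m$ on $s$ coordinates is a combination of spanning monomials.

Fix a string $o$. Since $q_m$ has mass zero, $q_m=\sum_xq_m(x)(\delta_x-\delta_o)$. Changing one coordinate at a time along a path from $o$ to $x$, we obtain a finite representation
\begin{equation}\label{eq:dipoles}
q_m(P)=\sum_g c_g\,G_g(P)\,(\delta_{u_g}-\delta_{u_g'}),
\end{equation}
where $G_g$ is spanning and $u_g,u'_g$ differ in exactly one position $i_g$. Append to the list the corrections $(m,s,i_g,u_g,u'_g,G_g,w_g)$, with
\[
w_g=-c_g\,s^s(2/b)^{s-1}/s! .
\]

\emph{Step 3: effect of the new corrections.} The new probes use fresh randomness and affect the output only through terms of order $h^m$ in the $\xi_v$. So they leave $q_l$ unchanged for $l<m$. The change in $q_m$ is the part of the output law that is linear in the new shifts, with $h$ set to $0$ everywhere else.

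This part is a sum over new corrections $g$ and coordinates $v$. In each term, $v$ has seed $\circ$ and its final draw is replaced by the signed measure $w_g\zeta_v(e_{u_g^{i_g}}-e_{u_g'^{\,i_g}})/(1-Lb/2)$, while all other coordinates use their unshifted draws. Given the seeds and roles, the probe is independent of these draws, so we may replace $\zeta_v$ by its conditional mean.

On fewer than $s$ coordinates some role is absent, and this mean is zero. The conditions for earlier pairs are thus preserved.

On $s$ coordinates, the mean is zero unless the roles $1,\dots,s$ are held by distinct coordinates $\tau(1),\dots,\tau(s)$ and $v=\tau(i_g)$. For a given permutation $\tau$, this requires the corresponding role draws and $\sigma_{\tau(j)}=u_g^j$ for all $j\ne i_g$, which has probability $s^{-s}(b/2)^{s-1}$. On this event every coordinate other than $v$ outputs its seed. The probability that $\sigma_v=\circ$ cancels the denominator $1-Lb/2$. Writing $\tau_*$ for relabelling, Lemma~\ref{lem:probe}(a) and \eqref{eq:dipoles} show that the change in $q_m(P)$ is
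\[
\frac{(b/2)^{s-1}}{s^s}\sum_\tau\sum_gw_g\,G_g(\tau_*^{-1}P)\,\tau_*(\delta_{u_g}-\delta_{u'_g})
=-\frac1{s!}\sum_\tau\tau_*q_m(\tau_*^{-1}P)=-q_m(P).
\]
This completes the induction.

For the final list, the remaining coefficients are bounded on $b$-bounded laws, so $\|Q_K(P)-P\|\le Ch^{m_0}$. Both laws give every string probability at least $(b/2)^{s_0}$, and the claim follows.
\end{proof}

\subsection{From small systems to large blocks}

Let $V$ be a finite set. For a family $\Phi=(\Phi_U)$ of bounded real functions indexed by the nonempty subsets of $V$, put
\[
\|\Phi\|_\lambda:=\max_{v\in V}\sum_{U\ni v}e^{\lambda|U|}\|\Phi_U\| .
\]

\begin{lemma}\label{lem:cluster}
Let each $v\in V$ carry a parameter $y_v$ and a finitely valued random variable $\omega_v$. Assume that the $\omega_v$ are independent and that the law of $\omega_v$ depends on the parameters only through $y_v$. Let $\Phi_U=\Phi_U(\omega_U,y_U)$, $\lambda\ge0$ and $\|\Phi\|_{\lambda+2}\le1/4$. Then
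\[
\log\E\exp\Bigl(\sum_U\Phi_U\Bigr)=\sum_U\Psi_U(y_U),\qquad\|\Psi\|_\lambda\le4\|\Phi\|_{\lambda+2}.
\]
\end{lemma}

\begin{proof}
A \emph{polymer} $\Gamma$ is a nonempty family of sets $U$ forming a connected hypergraph. Its support $\bar\Gamma$ is their union. Set $\mu(\Gamma)=\E\prod_{U\in\Gamma}(e^{\Phi_U}-1)$, which depends only on $y_{\bar\Gamma}$. Expanding $\prod_U(1+(e^{\Phi_U}-1))$ and using independence, we see that $\mathcal Z:=\E\exp(\sum_U\Phi_U)$ is the sum of $\prod\mu(\Gamma)$ over all collections of polymers with disjoint supports.

We use the following case of \citet[Theorem~1]{ueltschi}. Suppose that weights $\mu$ satisfy $\sum_{\Gamma:\,v\in\bar\Gamma}|\mu(\Gamma)|e^{|\bar\Gamma|}\le1$ for all $v$. Then
\[
\mathcal Z=\exp\Bigl(\sum_{n\ge1}\sum_{\Gamma_1,\dots,\Gamma_n}\varphi(\Gamma_1,\dots,\Gamma_n)\prod_{j=1}^n\mu(\Gamma_j)\Bigr),
\]
where the Ursell coefficients $\varphi$ are symmetric and do not depend on $\mu$. Moreover, for each $\Gamma_1$,
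\begin{equation}\label{eq:ursell}
\sum_{n\ge1}n\sum_{\Gamma_2,\dots,\Gamma_n}|\varphi(\Gamma_1,\dots,\Gamma_n)|\prod_{j=2}^n|\mu(\Gamma_j)|\le e^{|\bar\Gamma_1|}.
\end{equation}

Let $a=2\|\Phi\|_{\lambda+2}\le1/2$ and $\bar\mu(\Gamma)=\prod_{U\in\Gamma}2\|\Phi_U\|e^{\lambda|U|}$, so that $e^{\lambda|\bar\Gamma|}|\mu(\Gamma)|\le\bar\mu(\Gamma)$ for all parameters. Put $m_U=2\|\Phi_U\|e^{(\lambda+1)|U|}$. Let $T_n$ be one plus the maximum over $v$ of the sum of $\prod_{U\in\Gamma}m_U$ over polymers with at most $n$ members and $v\in\bar\Gamma$.

Deleting from such a polymer the members that contain $v$ leaves smaller polymers with disjoint supports. Each can be attached to a point of a deleted member. Hence, if $T_n\le e^a$,
\[
T_{n+1}\le\max_v\prod_{U\ni v}\bigl(1+m_UT_n^{|U|}\bigr)\le\max_v\exp\Bigl(\sum_{U\ni v}m_Ue^{|U|}\Bigr)\le e^a .
\]
Since $T_0=1$, we obtain $\sum_{\Gamma:\,v\in\bar\Gamma}\bar\mu(\Gamma)e^{|\bar\Gamma|}\le e^a-1\le2a\le1$. The cited theorem thus applies to both $\mu$ and $\bar\mu$.

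Let $\Psi_U$ collect the terms of $\log\mathcal Z$ with $\bigcup_j\bar\Gamma_j=U$. If $v\in U$, then $v$ lies in one of the $n$ supports. By symmetry and \eqref{eq:ursell} for $\bar\mu$,
\[
\sum_{U\ni v}e^{\lambda|U|}\|\Psi_U\|\le\sum_{\Gamma_1:\,v\in\bar\Gamma_1}\bar\mu(\Gamma_1)e^{|\bar\Gamma_1|}\le2a .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cells}]
Let $V$ be the set of cells and $v(i)$ the cell of coordinate $i$. Identify $Z$ with its indicator $z\in\{0,1\}^V$. The law $P^z$ is obtained by multiplying each $\Phi_S$ by $\prod_vz_v$, where $v$ ranges over the cells meeting $S$. Group these terms according to that set of cells, and choose $e^\lambda=\delta^{-1/(2d)}$. The resulting family satisfies
\[
\|\Phi\|_{\lambda+5}\le c\,\delta\,e^{(\lambda+5)d}=c\,e^{5d}\delta^{1/2}=:\theta/8 .
\]
By decreasing $\delta_0$, we can make $\theta$ as small as needed and ensure $e^\lambda\ge3$.

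\emph{Step 1: the answers.} For a partially masked string $y$, let $P^z(y)$ be the probability of agreeing with its unmasked entries. Then
\[
\frac{P^z(y)}{P^0(y)}=\frac{\E_{P^0}[e^{\sum\Phi}\mid y]}{\E_{P^0}[e^{\sum\Phi}]} .
\]
Under $P^0(\cdot\mid y)$ the cells are independent. Apply Lemma~\ref{lem:cluster} to the numerator, with parameters $(y_v,z_v)$. The denominator is the case where $y$ is fully masked. Subtracting the two expansions gives
\begin{equation}\label{eq:marginals}
\log\frac{P^z(y)}{P^0(y)}=\sum_U\Psi_U(y_U,z_U),\qquad\|\Psi\|_{\lambda+3}\le\theta .
\end{equation}
An entry of an answer at $i$ is a ratio of two such probabilities, for strings that differ only at $i$. Its logarithm therefore differs from the value under $P^0$ by a sum over $U\ni v(i)$. The term for $U$ depends only on $(y_U,z_U)$ and is at most $2\|\Psi_U\|$ in absolute value.

\emph{Step 2: the output law.} Let $\omega_i$ record all choices of coordinate $i$, including its seed, roles, time and output. Every symbol submitted by $i$ is a function of $\omega_i$. The probability of a transcript $\omega$ is
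\[
\prod_iW(\omega_i,\alpha_i),
\]
where $\alpha_i$ lists the entries of the answers that $i$ uses. These come from the probes and from the single step $t_i$. Their number is thus at most a constant $D$, independent of $K$.

Apart from a factor that does not involve the answers, $W(\omega_i,\cdot)$ is a product of a bounded number of Laurent polynomials. They have bounded degrees and coefficients, and are at least $b/4$ on $[b,1]^D$. All these bounds are uniform in $K\ge K_0$. Hence, for $\alpha\in[b,1]^D$, the function
\[
u\mapsto\log\frac{W(\omega_i,\alpha e^u)}{W(\omega_i,\alpha)},
\]
with $\alpha e^u$ taken entrywise, is holomorphic and bounded by $1$ on a complex polydisc of fixed radius. It vanishes at $0$. By Cauchy's estimates, its Taylor coefficients of degree $n$ have absolute sum at most $C_1^n$, for a constant $C_1$.

Let $\alpha_i^z$ be the list of answers along $\omega$ under $P^z$. Note that $\alpha_i^0$ depends only on the transcript of the cell $v(i)$. Expand around $\alpha_i^0$ and substitute the sum from Step 1 for $u=\log\alpha_i^z-\log\alpha_i^0$. The terms are indexed by $i$ and by sets $U_1,\dots,U_n\ni v(i)$. Each depends only on the transcripts and on $z$ within $U_1\cup\dots\cup U_n$, and is bounded by $C_1^n\prod_l2\|\Psi_{U_l}\|$. Grouping by this union,
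\[
\sum_i\log\frac{W(\omega_i,\alpha_i^z)}{W(\omega_i,\alpha_i^0)}=\sum_U\Theta_U(\omega_U,z_U).
\]
To bound $\|\Theta\|_{\lambda+2}$, fix a cell in the union. Choose an index $l$ such that $U_l$ contains it, then $U_l$, then one of at most $c|U_l|\le c\,e^{|U_l|}$ coordinates $i$, and finally the other sets. By \eqref{eq:marginals},
\[
\|\Theta\|_{\lambda+2}\le c\sum_{n\ge1}n(2C_1\theta)^n\le1/4 .
\]

When the algorithm runs on $P^0$, the transcripts of different cells are independent. They remain so conditionally on the output $x$, with the law in each cell depending only on the output there. Moreover,
\[
\frac{Q_K(P^z)(x)}{Q_K(P^0)(x)}=\E^0\Bigl[\exp\Bigl(\sum_U\Theta_U\Bigr)\Bigm|\text{output}=x\Bigr],
\]
where $\E^0$ refers to the run on $P^0$. Fix $x$, apply Lemma~\ref{lem:cluster} again, and subtract \eqref{eq:marginals} at $y=x$. We get
\begin{equation}\label{eq:F}
F(z):=\log\frac{Q_K(P^z)(x)}{P^z(x)}=F(0)+\sum_U\Xi_U(z_U),\qquad\|\Xi\|_\lambda\le2 .
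\end{equation}

\emph{Step 3: small and large sets of cells.} Write $F(z)=\sum_{T\subseteq V}\hat F(T)\prod_{v\in T}z_v$, where
\[
\hat F(T)=\sum_{T'\subseteq T}(-1)^{|T\setminus T'|}F(\mathbf 1_{T'}).
\]
If $|T'|\le k$, then $P^{T'}$ is a product of at most $N$ laws, each on at most $ck$ coordinates. By \eqref{eq:tensor} and Proposition~\ref{prop:small}, $|F(\mathbf 1_{T'})|\le CNK^{-m_0}$. Therefore
\[
\sum_{|T|\le k}|\hat F(T)|\le CN^{k+1}K^{-m_0}.
\]
In \eqref{eq:F}, the function $\Xi_U$ contributes only to sets $T\subseteq U$, and by at most $2^{|T|}\|\Xi_U\|$. Hence
\[
\sum_{|T|>k}|\hat F(T)|\le\sum_{|U|>k}3^{|U|}\|\Xi_U\|\le2N(3e^{-\lambda})^k=2\cdot3^kN\delta^{k/(2d)} .
\]
Evaluating $F$ at $z=(1,\dots,1)$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
We may assume that $N\le K^p$ and that $K$ exceeds any given constant, since otherwise the bound is trivial. Set
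\[
d=2p-1,\qquad c=2p,\qquad k=8dp,\qquad m_0=p(k+1),\qquad\delta=K^{-1/4},
\]
and use the list of Proposition~\ref{prop:small} with $s_0=ck$.

\emph{Step 1: structure of the block.} Call a set $S$ with $2\le|S|\le d$ \emph{heavy} if $J_S>K^{-1/2}$, and \emph{light} otherwise. Join two coordinates if they lie in a common heavy set. By \eqref{eq:summable}, this graph has maximum degree at most $\Delta=dA\sqrt K$. It has at most $Nc!\Delta^c$ connected sets of $c+1$ vertices. So, outside an event of probability
\[
Nc!\Delta^c(2/K)^c\le CNK^{-p},
\]
all components of the subgraph induced on $B$ have at most $c$ vertices. These components will be the cells.

Let $Y_i$ be the sum of $J_S$ over the light sets with $i\in S\subseteq B$, and let $n=4p$. Then
\[
\E Y_i^n\le\sum_{S_1,\dots,S_n}(2/K)^{|S_1\cup\dots\cup S_n|}\prod_lJ_{S_l},
\]
where the sum is over light sets containing $i$. Given $S_1,\dots,S_{l-1}$, at most $2^{nd}$ choices of $S_l$ lie in their union, and each has $J_{S_l}\le K^{-1/2}$. Every other choice adds a new coordinate. It follows that
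\[
\E Y_i^n\le\bigl(2^{nd}K^{-1/2}+2A/K\bigr)^n\le CK^{-2p}.
\]
By Markov's inequality and a union bound, $\PP(\max_iY_i>\delta)\le CNK^{-p}$.

Finally, let $R=\sum_{S\subseteq B,\,|S|=d+1}J_S$. Then $\E R\le CNK^{-2p}$, so $\PP(R>\delta)\le CNK^{-p}$. Call $B$ \emph{good} if none of these three bad events occurs. This notion does not depend on $P$.

\emph{Step 2: truncation.} Fix a good $B$ and an admissible $P$. For a reference string $o$, define
\[
\Phi_S(x^S)=\sum_{T\subseteq S}(-1)^{|S\setminus T|}\log P(x^T,o^{B\setminus T}).
\]
Then $\log P=\sum_{S\subseteq B}\Phi_S$, and $\|\Phi_S\|\le J_S$ for $2\le|S|\le d$.

Group the sets of size greater than $d$ according to the set $S$ of their $d+1$ largest elements. The group of $S$ sums to $\sum_T\Phi_{S\cup T}$, over $T\subseteq\{j\in B:j<\min S\}$. This is the mixed difference of $\log P$ in the coordinates $S$, taken at the string that equals $x$ below $\min S$ and $o$ elsewhere. It is therefore at most $J_S$ in absolute value, and
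\[
\Bigl\|\sum_{|S|>d}\Phi_S\Bigr\|\le R .
\]

Let $\tilde P\propto\exp(\sum_{|S|\le d}\Phi_S)$. Then $\|\log(\tilde P/P)\|\le2R$, and the logarithms of the answers for $P$ and $\tilde P$ differ by at most $4R$.

\emph{Step 3: conclusion.} Let $P^0$ be the law defined by the singleton and heavy terms. Each heavy set in $B$ lies in a cell, so $P^0$ is a product over cells. Let the light terms be the perturbation in Proposition~\ref{prop:cells}; the fully perturbed law is then $\tilde P$.

For every $Z$, changing one coordinate changes $\log(P^Z/P)$ by at most $2R+2\delta\le4\delta$. Hence $P^Z$ is $2be^{-4\delta}$-bounded, and so $b$-bounded for large $K$. Proposition~\ref{prop:cells} and $N\le K^p$ give
\[
\tv\bigl(Q_K(\tilde P),\tilde P\bigr)\le C\bigl(N^{k+1}K^{-m_0}+NK^{-k/(8d)}\bigr)\le CNK^{-p}.
\]
Each coordinate makes a bounded number of choices that depend on answers, with probabilities that are Lipschitz on $[b,1]^D$. Coupling the two runs until they first disagree gives $\tv(Q_K(P),Q_K(\tilde P))\le CNR$. Also $\tv(P,\tilde P)\le2R$. Since $\E[NR]\le CN^2K^{-2p}\le CNK^{-p}$, the theorem follows.
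\end{proof}

\section{Proofs of Section~\ref{sec:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the block factorization of \citet[Section~2]{clv}. Let $\pi$ be $b$-bounded and $\eta$-spectrally independent, let $\vartheta\in(0,1)$, and assume $N\ge(2/\vartheta)(4\eta/b^2+1)$. If $B$ is a uniform set of size $\ell=\lceil\vartheta N\rceil$, then for all $f\ge0$,
\[
\frac{\ell}{N}\,\mathrm{Ent}_\pi f\le(2/\vartheta)^{4\eta/b^2+1}\,\E_B\,\E_\pi[\mathrm{Ent}_Bf],
\]
where $\mathrm{Ent}_B$ denotes entropy conditional on the coordinates outside $B$.

Take $\vartheta=1/K$ and $\Lambda=4\eta/b^2+2$. Resampling a fixed $B$ exactly lowers $\mathrm{Ent}_\pi f$ by $\E_\pi[\mathrm{Ent}_Bf]$. By convexity, an exact update of a uniform block therefore multiplies the KL divergence to $\pi$ by at most $1-(2K)^{-\Lambda}$.

Assume $\gamma\le1$ without loss of generality. Put
\[
H=N/\varepsilon,\qquad\gamma'=\frac{\gamma}{\Lambda+2},\qquad K=\lceil H^{\gamma'}\rceil,\qquad p=\lceil3/\gamma'\rceil,\qquad r=2p .
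\]
If $H$ is bounded by a constant, or if $N\le H^\gamma$, we sample sequentially with $N$ calls. Otherwise $K\ge K_0$ and $N>H^\gamma\ge2\Lambda K$, so the factorization applies.

The initial KL divergence is at most $N\log(1/b)$. By Pinsker's inequality, after
\[
T=\bigl\lceil(2K)^\Lambda\log\bigl(2N\log(1/b)/\varepsilon^2\bigr)\bigr\rceil
\]
exact updates the law is within total variation $\varepsilon/2$ of $\pi$.

Now replace each exact update by Algorithm~\ref{alg}. The number of calls is
\[
T(K+C)\le CK^{\Lambda+1}\log H\le CH^\gamma .
\]
The block satisfies $\PP(S\subseteq B)\le(\ell/N)^{|S|}\le(2/K)^{|S|}$. Each conditional $P=\pi_B(\cdot\mid x^{[N]\setminus B})$ is $2b$-bounded, with $J_S(P)\le J_S(\pi)$. By Theorem~\ref{thm:block}, the exact and corrected chains can be coupled so that they ever disagree with probability at most
\[
T\cdot CNK^{-p}\le CH^{\gamma}NH^{-3}\le C\varepsilon/H\le\varepsilon/2 .\qedhere
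\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:single}]
Each block $B_j$ satisfies $\PP(S\subseteq B_j)=K^{-|S|}$. Its law given the earlier blocks is $2b$-bounded and has interaction strengths at most $J_S^*$. Exact sampling of these conditional laws produces $\pi$. Couple the corrected sampler with the exact one and sum the bound of Theorem~\ref{thm:block} over the $K$ blocks.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:learned}]
The perturbed answers have entries in $[b,1]$, so the sampler is well defined. In each update, a coordinate makes a bounded number of choices that depend on answers. Their probabilities are at least $b/4$ and are Lipschitz in the answers. Each such choice therefore contributes at most $C\varepsilon_{\rm mod}^2$ to the KL divergence between the ideal and perturbed transcripts. There are at most $CNH^\gamma$ of them in total. The chain rule and Pinsker's inequality give the claim.
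\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:planner}]
Let $n=2K$ and form $m=\lfloor N/n\rfloor$ independent groups of $n$ spins in $\{-1,1\}$. Each group is a $\mathrm{Beta}(n,n)$ mixture of i.i.d.\ spins. The remaining coordinates are independent fair spins. We may assume $m\ge1$, as otherwise the bound is trivial.

\emph{The assumptions.} If $j$ spins of a group are revealed and have sum $\Sigma$, each remaining spin has mean $\mu=\Sigma/(2n+j)$, so $|\mu|\le1/3$. Any two remaining spins have covariance $(1-\mu^2)/(2n+j+1)$. Thus $\pi$ is $1/3$-bounded. Revealing one more spin changes a conditional probability in the same group by at most $1/(3n)$. The influence matrices therefore have absolute row sums at most $1$.

The log-probability of a group with $t$ positive spins is $\log\Gamma(n+t)+\log\Gamma(2n-t)$, up to a constant. For $k\ge2$, its $k$-th derivative on $[0,n]$ is at most $4(k-1)!\,n^{1-k}$ in absolute value. This bounds $J_S$ for $|S|=k$ within a group, and $J_S=0$ for sets not contained in a group. Summing over $S\ni i$ gives \eqref{eq:summable} with $A=4r$.

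\emph{A potential.} Let $\mu_\infty$ be the value of $\mu$ when the whole group is revealed. Revealing $k$ more spins changes $\mu$ to $\mu+D$, where
\[
D=\frac1{2n+j+k}\sum_{l=1}^k(X_l-\mu).
\]
Taking $k=n-j$ and using the covariance above, we find
\[
V:=\E_\pi[\mu_\infty^2\mid\text{revealed spins}]=(1-c_j)\mu^2+c_j,\qquad c_j=\frac{n-j}{3n(2n+j+1)}\le\frac16 .
\]
If the $k$ spins are drawn from their true joint conditional law, the expectation of $V$ does not change. If they are drawn independently, $D$ still has mean zero, but its variance decreases by
\[
\frac{k(k-1)(1-\mu^2)}{(2n+j+1)(2n+j+k)^2}\ge\frac89\cdot\frac{k(k-1)}{27n^3}.
\]
So a planner step lowers the conditional expectation of $V$ by at least $k(k-1)/(40n^3)$. Let $k_1,\dots,k_K$ be the numbers of spins revealed in a given group. On every run,
\[
\sum_tk_t(k_t-1)\ge2\sum_t(k_t-1)=n .
\]
Let $Y$ be the sum of $\mu_\infty^2$ over the groups. Under the planner, we conclude that
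\begin{equation}\label{eq:drift}
Y\le mc_0-\frac m{40n^2}+\mathcal M,
\end{equation}
where $\mathcal M$ is the sum of the centred increments of $V$ over all groups and steps.

\emph{Fluctuations.} Given the history and the selected set, the groups evolve independently in each step. For one group, $\E D^2\le k/(4n^2)$ and $\E D^4\le Ck^2/n^4$. The conditional variance of the new $V$ is thus at most
\[
8\mu^2\E D^2+2\E D^4\le2\mu^2k/n^2+Ck^2/n^4 .
\]
Under the planner, $\mu_t$ is a martingale with $\E\mu_\infty^2\le1/(4n)$, so Doob's inequality gives $\E\max_t\mu_t^2\le1/n$. Summing over steps and groups yields $\E\mathcal M^2\le Cm/n^2$.

The same calculation for exact sequential sampling shows that, under $\pi$, $Y$ has mean $mc_0$ and variance at most $Cm/n^2$. By \eqref{eq:drift} and Chebyshev's inequality, the event
\[
\bigl\{Y\le mc_0-m/(80n^2)\bigr\}
\]
has probability at most $Cn^2/m$ under $\pi$, and at least $1-Cn^2/m$ under the planner. Finally, $n^2/m\le16K^3/N$.
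\end{proof}

\section{Proofs of Section~\ref{sec:examples}}

\begin{proof}[Proof of Proposition~\ref{prop:gibbs}]
Changing one coordinate changes $\log\pi$ by at most $2w$, which gives the lower bound on the conditionals. A mixed difference in the coordinates $S$ annihilates $\Phi_E$ unless $S\subseteq E$. Hence $J_S\le2^{|S|}\sum_{E\supseteq S}\|\Phi_E\|$. A set $E\ni i$ has at most $r|E|^{r-1}$ subsets of size at most $r$ that contain $i$. Summing gives \eqref{eq:summable}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hmm}]
Every conditional of a token is an average of emission laws, so $\pi$ is $2b$-bounded.

Fix $i<j$ and $M\supseteq\{i,j\}$. We can write $\pi_M(x)=\ell^\top\mathsf M\,\ell'$, where $\ell$ and $\ell'$ are nonnegative vectors depending on the tokens up to $i$ and from $j$ on, respectively. The matrix $\mathsf M$ does not depend on $x^i$ or $x^j$. It is a product of $j-i$ transition matrices, interlaced with positive diagonal matrices. The mixed difference of $\log\pi_M$ in $i$ and $j$ is thus bounded by the projective diameter of $\mathsf M$.

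Each transition matrix has projective diameter at most $\Delta=4\log(1/\epsilon)$. By \citet{birkhoff}, it contracts Hilbert's projective metric by the factor $\rho=\tanh(\Delta/4)<1$, while positive diagonal matrices are isometries. Therefore $J^*_{\{i,j\}}\le\Delta\rho^{j-i-1}$.

If $S$ has smallest element $i$ and largest element $j$, then $J_S^*\le2^{|S|-2}J^*_{\{i,j\}}$. The number of sets of size at most $r$ and given diameter that contain a fixed coordinate is polynomial in the diameter. So $(J_S^*)$, and hence $(J_S(\pi))$, satisfies \eqref{eq:summable}.

Finally, under any conditioning, revealing $x^i$ changes each conditional probability at $j$ by a factor of at most $\exp(J^*_{\{i,j\}})$ in either direction. The influence matrices thus have absolute row sums at most $\max_i\sum_{j\ne i}(\exp(J^*_{\{i,j\}})-1)\le C$, which gives Assumption~\ref{ass:si}.
\end{proof}

\end{document}
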